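\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathrm{E}}
\newcommand{\p}{\mathrm{P}}
\newcommand{\Var}{\mathrm{Var}}

\title{On the gap between the inner and outer bounds for broadcast channels with binary inputs and symmetric outputs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Geng, Nair, Shamai and Wang showed that Marton's inner bound and the Nair--El Gamal outer bound differ for two binary-input symmetric-output channels of equal capacity, unless one channel is more capable than the other. We show that the outer bound is then loose. More precisely, for every pair of such channels, of any capacities, a boundary point of the outer bound is achievable if and only if it lies in Marton's region. Hence the outer bound is tight exactly when superposition coding is optimal. We also give two converses that reach Marton's region where the bounds differ, one asymptotically and one exactly.
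\end{abstract}

\section{Introduction}

A broadcast channel \cite{cov} carries independent messages from one sender to several receivers. This paper concerns two receivers $Y,Z$ and private messages.

\emph{Definition:} A code of length $n$ maps independent uniform messages $(M_1,M_2)$ to an input $X^n$. The receivers estimate $M_1$ from $Y^n$ and $M_2$ from $Z^n$. The \emph{capacity region} (CR) consists of the limits of rate pairs of codes with vanishing error probability. It depends only on the two marginal channels, so we take the outputs to be conditionally independent given the input.

The capacity region lies between Marton's inner bound (MIB) \cite{mar} and the Nair--El Gamal outer bound (OB) \cite{neg}. Geng, Nair, Shamai and Wang \cite[Theorem 3]{gnsw} compared the two for binary-input symmetric-output (BISO) channels of equal capacity. They proved that $\mathrm{MIB}\ne\mathrm{OB}$ if and only if the channels are not more capable comparable. Their theorem does not say which bound is loose.

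Both bounds are now known to be loose for some channels. The outer bound was improved for product channels in \cite{ggny}, and by means of auxiliary receivers in \cite{gn,gln2,gln}. Huang, Liu and Liu \cite{hll} disproved the optimality of Marton's bound with a channel whose input is not binary. For binary inputs, Marton's sum rate equals that of randomized time division \cite{gjnw}, and the two bounds have the same slopes at the corner points \cite{nke}. Conditions for the optimality of superposition coding on skewed binary channels are in \cite{nke}, and conditions for time division are in \cite{bei}. To our knowledge, none of this work decides when the outer bound is tight for BISO channels.

\subsection{Summary of results}
\begin{itemize}
\item For every BISO broadcast channel, the capacity region touches the boundary of OB exactly where Marton's region does. (Theorem \ref{th:main})
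\item The outer bound is tight if and only if the channels are more capable comparable or essentially less noisy comparable. Otherwise even its sum rate is not achievable. The capacities need not be equal. (Corollary \ref{cor:eq})
\item Channels with a noiseless component obey a further single-letter constraint. When impairments are rare, it shows that the gap between MIB and OB is due to OB alone, to first order. (Theorem \ref{th:new}, Corollary \ref{cor:rare})
\item For some BISO channels, a weighted sum capacity equals Marton's value and is strictly below the value given by OB. (Theorem \ref{th:exact})
\end{itemize}
The strongest statement one could hope for is $\mathrm{CR}=\mathrm{MIB}$ for all BISO channels. We neither prove nor disprove it.

\subsection{Preliminaries}

Logarithms are binary, $h$ is the binary entropy function, and $*$ between numbers is binary convolution. A BISO channel is a finite mixture of binary symmetric channels (BSCs) in which the receiver learns which BSC was used. We identify outputs with equal likelihood ratios.

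For a binary-input channel $W$, let $I_W(p)$ be $I(X;W)$ when $\p(X=1)=p$. If $W$ has positive capacity, then $I_W''$ is bounded away from zero. So there is $c>0$ such that, for every $[0,1]$-valued random variable $A$,
\begin{equation}\label{eq:sc}
I_W(\E A)-\E I_W(A)\ge c\,\Var A,\qquad\text{and in particular}\qquad I_W(p)\ge c\,p(1-p).
\end{equation}
For BISO channels $Y,Z$ with capacities $C_1=I_Y(\frac12)$ and $C_2=I_Z(\frac12)$, put
\[
g=I_Y-I_Z,\qquad a=\max g,\qquad b=\max(-g),\qquad d=g(\tfrac12)=C_1-C_2 .
\]

\begin{definition}
The pair $(Y,Z)$ is \emph{crossing} if $a>\max(0,d)$ and $b>\max(0,-d)$.
\end{definition}

The condition $b=0$ says that $Y$ is more capable than $Z$. The condition $a=d$ says that $I(U;Y)\ge I(U;Z)$ for all $U\to X\to(Y,Z)$ with $X$ uniform. In that case $Y$ is essentially less noisy than $Z$ in the sense of \cite{nai}, because the uniform input is a sufficient class \cite[Claim 1]{gnsw}. The conditions $a=0$ and $b=-d$ are the mirror images of these two. When $C_1=C_2$, crossing just means not more capable comparable.

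The outer bound OB is the union, over $(U,V)\to X\to(Y,Z)$, of the nonnegative rate pairs with
\[
R_1\le I(U;Y),\quad R_2\le I(V;Z),\quad R_1+R_2\le\min\{I(U;Y)+I(X;Z|U),\ I(V;Z)+I(X;Y|V)\}.
\]
Marton's region MIB is the union, over $(U,V,W)\to X\to(Y,Z)$, of those with $R_1\le I(U,W;Y)$, $R_2\le I(V,W;Z)$ and
\[
R_1+R_2\le\min\{I(W;Y),I(W;Z)\}+I(U;Y|W)+I(V;Z|W)-I(U;V|W).
\]

We write $F(W|\Omega)=I(X^n;W^n|\Omega)$, where $W^n$ is the output of the memoryless channel $W$. The next lemma is the usual telescoping behind the Csisz\'ar sum identity.

\begin{lemma}\label{le:tel}
Let $Y,Z$ be any binary-input channels and let $\Omega\to X^n\to(Y^n,Z^n)$. Put $A_j=\p(X_j=1|\Omega,Y^{j-1},Z_{j+1}^n)$ and $A_j'=\p(X_j=1|\Omega,Y^{j-1})$. Then
\begin{gather*}
F(Y|\Omega)-F(Z|\Omega)=\sum_j\E\, (I_Y-I_Z)(A_j),\\
F(Y|\Omega)=\sum_j\E I_Y(A_j')\ge\sum_j\E I_Y(A_j),\qquad F(Z|\Omega)\ge\sum_j\E I_Z(A_j).
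\end{gather*}
In particular, if $I_Z\le\lambda I_Y+m$ with $\lambda\ge1$, then $F(Z|\Omega)\le\lambda F(Y|\Omega)+nm$.
\end{lemma}
\begin{proof}
Telescope $I(X^n;Y^j,Z_{j+1}^n|\Omega)$ over $j$ for the first line. The second line follows from the chain rule and concavity.
\end{proof}

When discussing codes we write $U=M_1$ and $V=M_2$. Fano's inequality gives $H(U|Y^n)=o(n)$ and $H(V|Z^n)=o(n)$. Hence
\begin{equation}\label{eq:fano}
nR_1\le F(Y)-F(Y|U)+o(n),\qquad nR_2\le F(Z|U)+o(n),
\end{equation}
and the same holds with the users exchanged. The messages are independent and determine $X^n$, so every channel $W$ satisfies
\begin{equation}\label{eq:psi}
F(W|U)+F(W|V)-F(W)=I(U;V|W^n)\ge0 .
\end{equation}

\section{Main results}

\subsection{On the tightness of the outer bound}

\subsubsection{A common form for the two bounds}

For a nonnegative measure $\mu$ on $[0,1]$, write $|\mu|$ for its mass and $\mu[f]=\int f\,d\mu$. Consider the inequalities
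\begin{align}
R_1&\le C_1-\mu[I_Y], & R_1+R_2&\le C_1-\mu[g],\label{eq:mu}\\
R_2&\le C_2-\nu[I_Z], & R_1+R_2&\le C_2+\nu[g].\label{eq:nu}
\end{align}

\begin{definition}
The \emph{randomized time-division region} (RTD) consists of the nonnegative pairs that satisfy \eqref{eq:mu} and \eqref{eq:nu} for some $\mu,\nu$ with $|\mu|+|\nu|\le1$.
\end{definition}

\begin{lemma}\label{le:form}
\begin{enumerate}[(i)]
\item OB is given by \eqref{eq:mu} and \eqref{eq:nu} with $|\mu|\le1$ and $|\nu|\le1$. Also $\mathrm{RTD}\subseteq\mathrm{MIB}$.
\item If the pair is not crossing, then $\mathrm{OB}=\mathrm{RTD}$.
\item If the pair is crossing, put $w=(a-d)/(a+b)\in(0,1)$. The largest sum rate in RTD is $C_1+wb$. This is strictly above $\max(C_1,C_2)$ and strictly below the largest sum rate in OB.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) If $\mu$ is the law of $\p(X=1|U)$, then $I(X;Z|U)=\mu[I_Z]$ and $I(U;Y)\le C_1-\mu[I_Y]$, with equality for uniform $X$. Conversely, a measure of mass at most one can be made finitely supported, symmetrized about $\frac12$, and completed with atoms at $0$ and $1$, all without changing the integrals. It then arises from some $U$ with $X$ uniform. Treat $\nu$ and $V$ in the same way, taking $U,V$ conditionally independent given $X$.

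If $|\mu|+|\nu|\le1$, let $W$ select an atom $p$ of the symmetrized and completed measure $\mu+\nu$, recording which measure it belongs to. Let $X\sim\mathrm{Bern}(p)$. On atoms of $\nu$ take $U=X$ and $V$ constant, and otherwise take $V=X$ and $U$ constant. Marton's inequalities become \eqref{eq:mu} and \eqref{eq:nu}.

(ii) If $b=0$ or $a=d$, every point of OB has $R_1+R_2\le C_1$, so $\mu$ can be replaced by $0$. The other two cases are symmetric.

(iii) In RTD the sum rate is at most $\min(C_1+|\mu|b,\ C_2+|\nu|a)$, which is at most $C_1+wb=C_2+(1-w)a$. Choose $s_1,s_2$ with $g(s_1)=a$ and $g(s_2)=-b$. Neither equals $\frac12$. Take $\mu=w\delta_{s_2}$ and $\nu=(1-w)\delta_{s_1}$. Both sum-rate bounds then equal $C_1+wb$. The two individual bounds add up to this value plus
\begin{equation}\label{eq:room}
C_2-wI_Z(s_2)-(1-w)I_Z(s_1)>0 .
\end{equation}
So the value is attained in RTD, and a small increase of both masses exceeds it in OB.
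\end{proof}

Superposition coding has sum rate at most $\max(C_1,C_2)$, so it is suboptimal for crossing pairs. It is optimal whenever one of the two BISO channels is a BSC \cite[Corollary 4]{gnsw}. Therefore \emph{neither channel of a crossing pair is a BSC}, and both have positive capacity.

\subsubsection{Achievable points on the boundary of OB}

Boundaries are taken relative to the nonnegative quadrant.

\begin{theorem}\label{th:main}
For every BISO broadcast channel, a boundary point of OB is achievable if and only if it lies in RTD. Thus
\[
\mathrm{CR}\cap\partial\,\mathrm{OB}=\mathrm{MIB}\cap\partial\,\mathrm{OB}.
\]
\end{theorem}

The proof is in the Appendix. At a boundary point, one receiver, say $Z$, must decode its message as efficiently as if it knew the other message. This is dirty paper coding without rate loss, where the interference is a codeword rather than an i.i.d.\ state. The next two lemmas show that this can happen only if the users occupy disjoint coordinates. Their proofs are also in the Appendix.

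\begin{lemma}\label{le:one}
Let $Z$ be a BISO channel of positive capacity that is not a BSC. For every $\eta>0$ there is $\gamma>0$ with the following property. Suppose that $S,V$ are finite-valued, $(S,V)\to X\to Z$, and
\[
I(S;V|Z)+I(X;Z|S,V)\le\gamma .
\]
Put $p=\p(X=1)$, $A=\p(X=1|S)$ and $B=\p(X=1|V)$. Then at least one of the following holds:
\begin{enumerate}[(i)]
\item $\E\min(A,1-A)\le\eta$;
\item $\E|A-p|\le\eta$ and $\E\min(B,1-B)\le\eta$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{le:block}
Let $Z$ be as in Lemma \ref{le:one}. Along a sequence $N\to\infty$, let $O,U,V$ be finite-valued and let $X^N$ be a function of them. Let $Z^N$ be the channel output and put $S_j=\p(X_j=1|U,O)$. Assume that the average of the laws of $S_1,\dots,S_N$ converges weakly to $\mu$, and that
\begin{align}
H(V|O,Z^N)&=o(N),\label{eq:B1}\\
I(X^N;Z^N|U,O)&\ge\sum_j\E I_Z(S_j)-o(N).\label{eq:B2}
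\end{align}
Fix $\tau\in(0,\frac12)$ with $\mu\{\tau,1-\tau\}=0$. Put $T_j=X_j$ if $\tau<S_j<1-\tau$, and $T_j=\star$ otherwise. Then
\[
H(T^N|V,O,Z^N)=o(N).
\]
\end{lemma}

Lemma \ref{le:one} is close in spirit to the exclusion of the AND and XOR patterns in \cite{gjnw}. The proof of Lemma \ref{le:block} adapts the converse of Gelfand and Pinsker \cite{gp}. To obtain \eqref{eq:B2} we remove correlations by conditioning, an idea taken from wringing and pinning arguments \cite{ahl,mon}.

\begin{corollary}\label{cor:eq}
For any two BISO channels the following are equivalent:
\begin{enumerate}[(a)]
\item they are neither more capable comparable nor essentially less noisy comparable;
\item they are crossing;
\item superposition coding is suboptimal;
\item $\mathrm{MIB}\ne\mathrm{OB}$;
\item $\mathrm{CR}\ne\mathrm{OB}$;
\item the sum capacity is strictly below the largest sum rate in OB.
\end{enumerate}
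\end{corollary}
\begin{proof}
We have already seen that (a)$\Rightarrow$(b)$\Rightarrow$(c). Superposition coding is optimal under either ordering \cite{elg,nai}, so (c)$\Rightarrow$(a).

Assume (b). The points of OB with the largest sum rate are boundary points, and they lie outside RTD by Lemma \ref{le:form}(iii). By Theorem \ref{th:main} none of them is achievable. Since CR is compact, (f) follows. The implications (f)$\Rightarrow$(e)$\Rightarrow$(d) are immediate, and (d)$\Rightarrow$(b) is Lemma \ref{le:form}(ii).
\end{proof}

\subsection{On the tightness of the inner bound}

By Lemma \ref{le:form}, the only difference between OB and RTD is the constraint $|\mu|+|\nu|\le1$. The two converses below aim at this constraint. Both apply \eqref{eq:psi} to a channel other than $Y$ and $Z$, which is the auxiliary receiver idea of Gohari and Nair \cite{gn}.

\subsubsection{Channels with a noiseless component}

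Put $k_\delta(p)=h(p)+h(\delta)-h(p*\delta)$. This is the equivocation of a $\mathrm{Bern}(p)$ input over $\mathrm{BSC}(\delta)$. It is concave and symmetric about $\frac12$, and it is at most $h(\delta)$. For fixed $p\in(0,1)$ we have $k_\delta(p)/h(\delta)\to1$ as $\delta\to0$.

\begin{theorem}\label{th:new}
Suppose that each of the BISO channels $Y,Z$ is noiseless with probability at least $\beta>0$. Then every achievable pair satisfies \eqref{eq:mu} and \eqref{eq:nu} for some probability measures $\mu,\nu$ with
\[
\mu[k_\delta]+\nu[k_\delta]\le h(\delta)+\frac{a+b}{2\beta}\qquad\text{for all }\delta\in(0,\tfrac12].
\]
\end{theorem}
\begin{proof}
Let $W_t$ act as $Y$ with probability $t$ and as $Z$ otherwise, and let it announce the choice. For $\Omega\in\{\emptyset,U,V\}$, consider the posterior probability of $X_j=1$ given $\Omega$ and the outputs of $W_t$ at all other coordinates. Let $\rho_t^\Omega$ be its law, averaged over $j$. Differentiating one coordinate at a time gives
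\[
\frac{d}{dt}F(W_t|\Omega)=n\rho_t^\Omega[g].
\]

Put $\mu=\int_0^1\rho_t^U\,dt$ and $\nu=\int_0^1\rho_t^V\,dt$. Order the coordinates by independent uniform labels in $[0,1]$. Then $\mu$ and $\nu$ are the averaged laws of the $A_j$ in Lemma \ref{le:tel}, for $\Omega=U$ and $\Omega=V$ respectively. By \eqref{eq:fano}, they satisfy \eqref{eq:mu} and \eqref{eq:nu} up to $o(1)$.

Let $\psi(t)=I(U;V|W_t^n)$. By Fano's inequality $\psi(0)$ and $\psi(1)$ are $o(n)$. By \eqref{eq:psi} we have $|\psi'(t)|\le2n(a+b)$. Hence $\int_0^1\psi\le n(a+b)/2+o(n)$.

Degrade $W_t$ to $W_t'$ by passing noiseless outputs, of total probability $\beta$, through $\mathrm{BSC}(\delta)$. By the chain rule, $F(W_t|\Omega)-F(W_t'|\Omega)$ is a sum of $n$ terms $\beta\,\E k_\delta(P_j)$. Here $P_j$ is the posterior of $X_j$ given $\Omega$ and a degraded version of the other outputs of $W_t$. By concavity,
\[
n\beta\rho_t^\Omega[k_\delta]\le F(W_t|\Omega)-F(W_t'|\Omega)\le n\beta h(\delta).
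\]
Applying \eqref{eq:psi} to $W_t'$ now gives
\[
0\le\psi(t)-n\beta\bigl(\rho_t^U[k_\delta]+\rho_t^V[k_\delta]\bigr)+n\beta h(\delta).
\]
Integrate over $t$ and take a weak limit of $(\mu,\nu)$.
\end{proof}

\begin{corollary}\label{cor:rare}
Fix a crossing pair $(Y',Z')$. Let $Y$ and $Z$ be noiseless with probability $1-\epsilon$, and let them act as $Y'$ and $Z'$ otherwise. As $\epsilon\to0$, every point of CR is within $o(\epsilon)$ of RTD. In particular the sum capacity is $C_1+wb+o(\epsilon)$. The largest sum rate in OB exceeds $C_1+wb$ by at least a positive constant times $\epsilon$.
\end{corollary}
\begin{proof}
Here $g=\epsilon g_0$, where $g_0=I_{Y'}-I_{Z'}$. Fix $\tau\in(0,\frac12)$. Choose $\delta$ small, and then $\epsilon$ small. Theorem \ref{th:new} then gives $(\mu+\nu)([\tau,1-\tau])\le1+\tau$.

Restrict both measures to $[\tau,1-\tau]$ and divide them by $1+\tau$. The individual bounds remain valid. Each sum-rate bound changes by at most $\epsilon(\tau\max|g_0|+\max_{p\le\tau}|g_0(p)|)$. Since $\tau$ is arbitrary, the first claim follows.

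For the last claim, $w,s_1,s_2$ do not depend on $\epsilon$, and \eqref{eq:room} stays bounded away from zero. So both masses in the proof of Lemma \ref{le:form}(iii) can be increased by a fixed amount.
\end{proof}

\subsubsection{An exact converse inside the outer bound}

\begin{lemma}\label{le:cert}
Let $\lambda\ge1$ and $\alpha\in[0,1]$. Let $J,K$ be binary-input channels, with $J$ a degraded version of $K$, such that
\begin{equation}\label{eq:cert}
I_Y-a\le I_J\le I_Z\le I_K,\qquad \alpha I_J+(1-\alpha)I_K\le\lambda I_Y .
\end{equation}
Then every achievable pair satisfies $\lambda R_1+R_2\le\lambda C_1+\alpha(a-d)$.
\end{lemma}
\begin{proof}
We omit $o(n)$ terms. By \eqref{eq:fano} and Lemma \ref{le:tel}, $nR_2\le F(K|U)$. Using \eqref{eq:psi} as well,
\[
nR_2\le nC_2-F(J|V)\le nC_2-F(J)+F(J|U)\le n(C_2+a)-F(Y)+F(J|U).
\]

Couple the channels so that $X\to K\to J$. Let $L$ always output $J$, and also output $K$ with probability $1-\alpha$. Then $I_L=\alpha I_J+(1-\alpha)I_K$. For any set $\mathcal S$ of coordinates, the chain rule gives
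\[
I(X^n;K_{\mathcal S}|U,J^n)\ge\sum_{j\in\mathcal S}I(X_j;K_j|U,J^n,K^{j-1}).
\]
Average over the random set of coordinates on which $L$ outputs $K$, and then apply Lemma \ref{le:tel}. This gives
\[
\alpha F(J|U)+(1-\alpha)F(K|U)\le F(L|U)\le\lambda F(Y|U).
\]
Combine the two bounds on $R_2$ with weights $1-\alpha$ and $\alpha$, and add $\lambda$ times the bound on $R_1$ in \eqref{eq:fano}. The result is $n(\lambda R_1+R_2)\le(\lambda-\alpha)F(Y)+n\alpha(C_2+a)$. Finally, $F(Y)\le nC_1$.
\end{proof}

\begin{theorem}\label{th:exact}
There are a crossing pair with $C_1=C_2$ and a number $\lambda>1$ such that
\[
\max_{\mathrm{CR}}(\lambda R_1+R_2)=\max_{\mathrm{RTD}}(\lambda R_1+R_2)<\max_{\mathrm{OB}}(\lambda R_1+R_2).
\]
\end{theorem}

The construction is in the Appendix.

\section{Conclusion}

For BISO broadcast channels, the Nair--El Gamal bound is achieved only where randomized time division achieves it. It is therefore loose whenever it differs from Marton's bound. Theorem \ref{th:main} is qualitative and gives no estimate of the gap. Theorems \ref{th:new} and \ref{th:exact} support the conjecture that $|\mu|+|\nu|\le1$ can always be imposed, that is, $\mathrm{CR}=\mathrm{RTD}$. This remains open, and the arguments here do not determine the exact sum capacity of any crossing pair.

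\appendix
\section*{Appendix}
\setcounter{section}{1}

\subsection{Proof of Lemma \ref{le:one}}

Let $D=I(S;V|Z)+I(X;Z|S,V)$. By the chain rule,
\begin{equation}\label{eq:sub}
\E I_Z(A)+\E I_Z(B)-I_Z(p)=D-I(S;V)\le D .
\end{equation}
Put $\phi=A-p$ and $\chi=B-p$. For a real function $\ell$ on $\{0,1\}$, define the quadratic form
\[
q(\ell)=\E[\ell(X)]\,\E[\ell(X)\phi\chi]-\E[\ell(X)\phi]\,\E[\ell(X)\chi].
\]
For $\ell_z(x)=\p(Z=z|X=x)$ we have $q(\ell_z)=\p(Z=z)^2\,\mathrm{Cov}(\phi,\chi|Z=z)$. Pinsker's inequality therefore gives $|q(\ell_z)|\le\sqrt{2D}$.

The channel mixes at least two different BSCs, so three of the vectors $\ell_z$ are pairwise non-proportional. A quadratic form on $\mathbb R^2$ is a fixed linear function of its values at three such vectors. Hence $|q(\ell)|\le\kappa\sqrt D$ whenever $|\ell|\le1$, where $\kappa$ depends only on the channel. For $\ell(x)=x-p$ we have $\E\ell(X)=0$, $\E[\ell(X)\phi]=\Var A$ and $\E[\ell(X)\chi]=\Var B$. Thus
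\[
\Var A\cdot\Var B\le\kappa\sqrt D ,
\]
and one of the two variances is at most $\kappa^{1/2}D^{1/4}$.

Suppose it is $\Var B$. Then $\E I_Z(B)-I_Z(p)\to0$ uniformly as $D\to0$, by uniform continuity. So $\E I_Z(A)\to0$ by \eqref{eq:sub}, and \eqref{eq:sc} gives (i). If it is $\Var A$, the same argument gives $\E I_Z(B)\to0$, and hence (ii). \qed

\subsection{Proof of Lemma \ref{le:block}}

Relabel the coordinates by a uniformly random permutation and include it in $O$. This changes neither the hypotheses nor the conclusion, and it makes the coordinates interchangeable.

Fix an integer $Q$, and let $\bar S_j$ record which of $Q$ equal subintervals of $[0,1]$ contains $S_j$. Fix $\delta\in(0,1)$ and put $k=\lceil\delta N\rceil$. Let $G_j=(O,Z^{j-1},\bar S_{j+1}^N)$.

\emph{Step 1: a coordinate with small loss.} The $\bar S_j$ are functions of $(U,O)$. Telescoping and \eqref{eq:B1} give
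\begin{align*}
\sum_{j>N-k}\bigl[I(V;Z_j|G_j)-I(V;\bar S_j|G_j)\bigr]
&=H(V|O,Z^{N-k},\bar S_{N-k+1}^N)-H(V|O,Z^N)\\
&\ge H(V|U,O,Z^{N-k})-o(N)\\
&\ge I(X^N;Z_{N-k+1}^N|U,O,Z^{N-k})-o(N)\\
&\ge\sum_{j>N-k}\E I_Z(S_j)-o(N).
\end{align*}
The last line uses \eqref{eq:B2} and the bound $I(X^N;Z^{N-k}|U,O)\le\sum_{j\le N-k}\E I_Z(S_j)$.

Since $(G_j,V,\bar S_j)\to X_j\to Z_j$, the $j$th summand on the left equals $I(X_j;Z_j|\bar S_j)-D_j$, where
\[
D_j=I(G_j;Z_j|\bar S_j)+I(\bar S_j;V|Z_j,G_j)+I(X_j;Z_j|\bar S_j,V,G_j).
\]
Moreover $I(X_j;Z_j|\bar S_j)\le\E I_Z(S_j)+\omega(1/Q)$, where $\omega$ is the modulus of continuity of $I_Z$. So for fixed $Q$ and $\delta$, some $j>N-k$ satisfies
\[
D_j\le\omega(1/Q)+o(1).
\]
Fix this $j$, and put
\[
p=\p(X_j=1|G_j),\qquad A=\p(X_j=1|\bar S_j,G_j),\qquad B=\p(X_j=1|V,G_j).
\]
The first term of $D_j$, together with \eqref{eq:sc}, gives $\E|A-S_j|\le1/Q+\sqrt{D_j/c}$.

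\emph{Step 2: predicting $T_j$ from $(V,G_j)$.} Fix $e\in(0,\frac12)$. Choose $\rho\in(0,\tau/2)$ so that the closed $2\rho$-neighbourhood of $\{\tau,1-\tau\}$ has $\mu$-measure below $e/4$. Put $\eta=\rho e/8$, and take $\gamma$ from Lemma \ref{le:one}.

Apply that lemma to $(\bar S_j,V,X_j,Z_j)$, conditionally on each value of $G_j$. By Markov's inequality, its hypothesis fails with probability at most $D_j/\gamma$. If (ii) holds, (i) does not, and $\tau<p<1-\tau$, predict $T_j$ by rounding $B$ to $0$ or $1$. In every other case predict $\star$.

The prediction is correct unless the hypothesis fails or one of the following occurs:
\begin{itemize}
\item $S_j$ is within $2\rho$ of $\{\tau,1-\tau\}$. This has probability below $e/4$ for large $N$.
\item $|A-S_j|>\rho$. This has probability at most $(1/Q+\sqrt{D_j/c})/\rho$.
\item Either (i) holds and $\min(A,1-A)>\rho$; or only (ii) holds, and $|A-p|>\rho$ or the rounded $B$ differs from $X_j$. This has probability at most $\eta/\rho+\eta\le e/4$.
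\end{itemize}
Choose $Q$ large, depending on $e$ but not on $\delta$. The total error probability is then at most $e$ for large $N$.

\emph{Step 3: all coordinates.} By interchangeability, every $T_i$ with $i\le j$ can be predicted from $(V,O,Z^N,\bar S_{j+1}^N)$ with error probability at most $e$. The variables $\bar S_{j+1}^N$ and $T_{j+1}^N$ together have entropy at most $k\log(3Q)$. By Fano's inequality,
\[
\limsup_N\frac1NH(T^N|V,O,Z^N)\le\delta\log(3Q)+h(e)+e .
\]
Let $\delta\to0$ and then $e\to0$. \qed

\subsection{Proof of Theorem \ref{th:main}}

Points of RTD are achievable. By Lemma \ref{le:form}(ii) we may assume that the pair is crossing. Then Lemma \ref{le:block} applies to both channels. Let $(R_1,R_2)$ be an achievable boundary point of OB.

The pairs $(R_1,R_1+R_2)$ allowed by \eqref{eq:mu} with $|\mu|\le1$ form a closed convex set that is closed under decreasing either coordinate. The same holds for the pairs $(R_2,R_1+R_2)$ allowed by \eqref{eq:nu}. Our point is on the boundary of one of these sets, and by symmetry we may take the first. It therefore lies on a supporting line with a nonnegative normal.

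If the normal is $(1,0)$, then $R_1=C_1$. This forces $R_2=0$, and $(C_1,0)\in\mathrm{RTD}$. Otherwise, for some $\lambda\ge1$,
\begin{equation}\label{eq:tight}
\lambda R_1+R_2=\lambda C_1+m,\qquad m=\max_p\,(I_Z-\lambda I_Y)(p).
\end{equation}

Take codes whose rates tend to $(R_1,R_2)$ and whose error probability vanishes. Relabel their coordinates by a uniformly random permutation, so that the coordinates are interchangeable. All entropies and posteriors below are conditioned on this permutation, and it is part of $O$ whenever we use Lemma \ref{le:block}. We pass to subsequences when needed.

Let $A_j,A_j'$ be as in Lemma \ref{le:tel} with $\Omega=U$, and put
\[
\sigma_j=\E\bigl[m-(I_Z-\lambda I_Y)(A_j)\bigr]+(\lambda-1)\,\E\bigl[I_Y(A_j')-I_Y(A_j)\bigr].
\]
Both terms are nonnegative. By Lemma \ref{le:tel}, $F(Z|U)-\lambda F(Y|U)=nm-\sum_j\sigma_j$. So \eqref{eq:fano} and \eqref{eq:tight} give $\sum_j\sigma_j=o(n)$. Choose integers $\Delta=o(n)$ with
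\[
\Delta\ge1+\sum_j\sigma_j+H(V|Z^n).
\]

\medskip
\emph{Case $\lambda>1$.} There is $k<\sqrt{n\Delta}$ with $\sigma_{k+1}\le\sqrt{\Delta/n}$. We apply Lemma \ref{le:block} to the last $N=n-k$ coordinates, with $O=Y^k$. Write $\mathbf X,\mathbf Y,\mathbf Z$ for the inputs and outputs on this block. Adding or removing $k$ channel outputs changes any mutual information with the messages by at most $k=o(n)$. In particular \eqref{eq:B1} holds.

Each $S_j$ has the law of $A_{k+1}'$. Let $\mu$ be the limit of this law. Since $\sigma_{k+1}\to0$ and $\lambda>1$, \eqref{eq:sc} gives $\E(A_{k+1}-A_{k+1}')^2\to0$. It follows that
\[
\mu[I_Z-\lambda I_Y]=m .
\]
In the chain rule for $I(\mathbf X;\mathbf Z|U,O)$, conditioning on all the other outputs of the block can only decrease each term. By interchangeability,
\[
N\,\E I_Z(A_{k+1})\le I(\mathbf X;\mathbf Z|U,O)\le N\,\E I_Z(A_{k+1}').
\]
This proves \eqref{eq:B2}. The middle term equals $I(V;\mathbf Z|U,O)=nR_2+o(n)$, so $R_2=\mu[I_Z]$. Then \eqref{eq:tight} gives $R_1=C_1-\mu[I_Y]$. Hence \eqref{eq:mu} holds for the restriction $\mu^\circ$ of $\mu$ to $(0,1)$.

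It remains to find $\nu$ satisfying \eqref{eq:nu} with $|\nu|\le1-|\mu^\circ|$. Take $\tau$ and $T=(T_j)$ as in Lemma \ref{le:block}, and put $\Omega=(V,O,T)$. That lemma gives
\begin{align*}
I(\mathbf X;\mathbf Z|V,O)&=H(T|V,O)+I(\mathbf X;\mathbf Z|\Omega)-o(n),\\
I(\mathbf X;\mathbf Y|V,O)&\le H(T|V,O)+I(\mathbf X;\mathbf Y|\Omega).
\end{align*}
Apply Lemma \ref{le:tel} on the block with this $\Omega$, and call the resulting posteriors $B_j$. If $T_j\ne\star$, then $B_j\in\{0,1\}$, so the coordinate contributes nothing. Define
\[
\nu_n(\cdot)=\frac1N\sum_j\p(B_j\in\cdot\,,\ T_j=\star).
\]
Then $|\nu_n|\to1-\mu((\tau,1-\tau))$. Fano's inequality and the two displayed relations give
\begin{align*}
nR_2&\le NC_2-I(\mathbf X;\mathbf Z|V,O)+o(n)\le N(C_2-\nu_n[I_Z])+o(n),\\
n(R_1+R_2)&\le NC_2-I(\mathbf X;\mathbf Z|V,O)+I(\mathbf X;\mathbf Y|V,O)+o(n)\le N(C_2+\nu_n[g])+o(n).
\end{align*}
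Take weak limits, first as $n\to\infty$ and then as $\tau\to0$. This produces the required $\nu$, so $(R_1,R_2)\in\mathrm{RTD}$.

\medskip
\emph{Case $\lambda=1$.} Here $m=b$ and $R_1+R_2=C_1+b>C_2$. We show that this is impossible.

Put $\phi(i)=\E I_Z\bigl(\p(X_i=1|U,Z_{i+1}^n)\bigr)\in[0,1]$. By interchangeability and concavity, $\phi$ is nondecreasing. Choose integers $r\to\infty$ with $\Delta r^r\le n$. For some $l\in\{1,\dots,r\}$ we have
\[
\phi(\Delta r^l)-\phi(\Delta r^{l-1})\le1/r .
\]
We apply Lemma \ref{le:block} to the first $N=\Delta r^l$ coordinates, with $O=Z_{N+1}^n$. Condition \eqref{eq:B1} holds because $\Delta\le N/r$. Condition \eqref{eq:B2} holds because $\E I_Z(S_j)=\phi(N)$ and
\[
I(X^N;Z^N|U,O)=\sum_{i\le N}\phi(i)\ge N\phi(N)-2N/r .
\]

Since $b>0$ and $g(0)=g(1)=0$, there is $\tau_0>0$ such that $-g\le b/2$ outside $[\tau_0,1-\tau_0]$. We have $\sum_{j\le N}\sigma_j\le\Delta=o(N)$. So the averaged law of $A_1,\dots,A_N$ concentrates on this interval. For $j\le N$ we have $S_j=\E[A_j|U,O]$. By Jensen's inequality, applied to the distance from the interval, the limit law $\mu$ is supported on $[\tau_0,1-\tau_0]$.

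Take $\tau=\tau_0/2$. The expected number of $j$ with $T_j=\star$ is then $o(N)$, so Lemma \ref{le:block} gives
\[
H(X^N|V,Z^n)=o(N).
\]
By interchangeability the same bound holds for any $N$ coordinates. Covering all coordinates by $\lceil n/N\rceil$ such sets gives $H(X^n|V,Z^n)=o(n)$. We also have $H(V|Z^n)=o(n)$ and $H(U|X^n)\le H(U|Y^n)=o(n)$. Therefore $H(U,V|Z^n)=o(n)$, and so $R_1+R_2\le C_2$. This is a contradiction. \qed

\subsection{Proof of Theorem \ref{th:exact}}

We use the variable $x=4p(1-p)\in[0,1]$. The BSC with crossover probability $(1-\theta)/2$ has mutual information
\[
i_\theta(x)=\sum_{k\ge1}\frac{\theta^{2k}\,(1-(1-x)^k)}{2k(2k-1)\ln2}.
\]
Every nonnegative combination of these functions with total weight at most one comes from a BISO channel, the remaining weight being erasure.

The span $\mathcal V$ of $\{i_\theta:0<\theta<1\}$ is dense in $\{f\in C^2[0,1]:f(0)=0\}$. Indeed, a continuous functional that vanishes on every $i_\theta$ vanishes on every $1-(1-x)^k$, and these span the polynomials that vanish at $0$. Approximation from $\mathcal V$ can also preserve finitely many prescribed values and derivatives.

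\emph{Step 1: two auxiliary functions.} Let $\varphi=i_{1/2}$. It is increasing, and $-\varphi''$ is positive and decreasing. Let $c_0+c_1x$ be its tangent at $x=\frac12$, and put $\Gamma=c_0+c_1x-\varphi$. Then $c_1>0$ and
\[
0<\Gamma(1)\le\Gamma(0)=c_0<\varphi(\tfrac12).
\]
Define $u=c_0-\Gamma\,(1-4x/3)^2$. Then $u(0)=0$ and $0<u(1)<\varphi(1)$.

Choose a smooth $q:[0,1]\to[0,1]$ with $q(1)=u(1)/(2\varphi(1))$. We require that $q=0$ only at $\frac34$ and $q=1$ only at $\frac12$, with nonzero second derivative at both points. Put $v=u-2\varphi q$, so that $v(0)=v(1)=0$. The following functions are nonnegative, and their only zeros are those listed.
\[
\begin{array}{ll}
E_1=c_0-u & \text{double zeros at }\frac12\text{ and }\frac34,\\[2pt]
E_2=u-v & \text{a simple zero at }0\text{ and a double zero at }\frac34,\\[2pt]
E_3=2\varphi-u+v & \text{a simple zero at }0\text{ and a double zero at }\frac12,\\[2pt]
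E_4=c_1x+u-\varphi & \text{a simple zero at }0\text{ and a double zero at }\frac12.
\end{array}
\]
These properties survive small $C^2$ perturbations that keep the zeros. So we may replace $u,v$ by elements of $\mathcal V$ with the same values and first derivatives at $\frac12$ and $\frac34$, and with $v(1)=0$.

\emph{Step 2: the channels.} Let $Y$ have weight $\frac12$ on $i_{\theta_0}$, weight $\theta_0^3$ on each $i_\theta$ occurring in $u$ or $v$, and the remaining weight on erasure. As $\theta_0\to0$, a positive multiple of $I_Y$ tends to $x$ in $C^2$.

The values and derivatives of $x$ and $\varphi$ at $\frac12$ form a nonsingular matrix, because $c_0\ne0$. So for small $\theta_0$ there are $\kappa>0$ and $\xi$ close to $1$ such that
\[
E_4'=\kappa I_Y+u-\xi\varphi
\]
is $C^2$-close to $E_4$ and has a double zero at $\frac12$. Hence $E_4'\ge0$.

Put $\alpha=1-\xi/2\in(0,1)$. For small $\epsilon>0$, put $\lambda=1+\epsilon\kappa$ and define BISO channels by
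\[
I_Z=I_Y-\epsilon v,\qquad I_J=I_Y-\epsilon u,\qquad I_K=I_J+2\epsilon\varphi .
\]
The channel $K$ is obtained from $J$ by turning erasures of total weight $2\epsilon$ into BSC outputs. So $J$ is a degraded version of $K$.

Let $s_1,s_2<\frac12$ correspond to $x=\frac34$ and $x=\frac12$. Since $g=\epsilon v$, we have
\[
d=0,\qquad a=g(s_1)=\epsilon c_0,\qquad g(s_2)=\epsilon\bigl(c_0-2\varphi(\tfrac12)\bigr)<0 .
\]
The pair is therefore crossing. The four inequalities in \eqref{eq:cert} say exactly that $E_1,E_2,E_3,E_4'\ge0$. By Lemma \ref{le:cert}, $\lambda R_1+R_2\le\lambda C_1+\alpha a$ on CR.

\emph{Step 3: equality.} At $s_2$ the functions $E_1,E_3,E_4'$ vanish. This gives
\[
(I_Z-\lambda I_Y)(s_2)=\alpha\,(a-g(s_2))>0 .
\]
Put $t=a/(a-g(s_2))\in(0,1)$. Take $\mu=t\delta_{s_2}$, $\nu=(1-t)\delta_{s_1}$ and
\[
(R_1,R_2)=\bigl(C_1-tI_Y(s_2),\ tI_Z(s_2)\bigr).
\]
Both inequalities in \eqref{eq:mu} hold with equality, as does the second inequality in \eqref{eq:nu}. The first inequality in \eqref{eq:nu} is strict. So the point lies in RTD, and it satisfies $\lambda R_1+R_2=\lambda C_1+\alpha a$.

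Finally, increase the mass of $\mu$ slightly, and move the point so that \eqref{eq:mu} stays tight. Increase the mass of $\nu$ so that the second inequality in \eqref{eq:nu} stays tight. Both masses remain below one, and the strict inequality persists. The new point lies in OB and has a strictly larger value of $\lambda R_1+R_2$. \qed

\end{document}
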